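# A short proof of the Acciarri–Lucchini common neighbour theorem for finite soluble groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each of two subsets of a finite soluble group can be completed to a generating set by $t$ elements. Acciarri and Lucchini proved that the same $t$ elements can be used for both, under an extra hypothesis when $t=1$. We give a short, self-contained proof that uses neither crowns nor matrices. We also recover all their diameter bounds for the graphs $\Gamma^*_{a,b}(G)$ of soluble groups, and extend the theorem to more than two subsets.

## 1. Introduction

All groups and modules are finite. A *$t$-completion* of a subset $X\subseteq G$ is a tuple $(y_1,\dots,y_t)\in G^t$ with $\langle X,y_1,\dots,y_t\rangle=G$. Consider the following property of $G$, which passes to quotients.

> **(E)** $|\mathrm{End}_G(V)|>2$ for every non-trivial simple $G$-module $V$ that is isomorphic to a complemented chief factor of $G$.

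**Theorem 1** (Acciarri–Lucchini [1, Theorem 3.10]). *Let $G$ be a soluble group and let $t\ge 0$. Assume that $t\ne1$ or that $G$ satisfies* (E). *If each of $X_1,X_2\subseteq G$ has a $t$-completion, then they have a common $t$-completion.*

In [1] this is stated in terms of graphs. The graph $\Gamma_{a,b}(G)$ has vertex set $G^a\cup G^b$, and an $a$-tuple is adjacent to a $b$-tuple if together they generate $G$. Deleting the isolated vertices gives $\Gamma^*_{a,b}(G)$. For $s\in\{a,b\}$ and $t=a+b-s$, the conclusion of Theorem 1 says that any two $s$-tuples in $\Gamma^*_{a,b}(G)$ have a common neighbour.

The hypothesis for $t=1$ cannot be dropped [1, §3], [4, §3]. As noted in those papers, (E) holds if $|G'|$ is odd, since non-central chief factors then have odd order. It also holds if $G'$ is nilpotent, since $G'$ then centralizes every chief factor $V$, so that $G$ acts on $V$ through $\mathrm{End}_G(V)^\times$.

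### Previous proofs

For a $2$-generated soluble group, Crestani and Lucchini [2] proved that $\Gamma^*_{1,1}(G)$ is connected. Lucchini [4] showed that its diameter is at most $3$. He also gave a short counting proof that the diameter is at most $2$ under (E). That proof shows that, for each $X_i$, a proportion at least $1-1/q$ of the lifts through a minimal normal subgroup $V$ are completions, where $q=|\mathrm{End}_G(V)|$. This does not yield a common lift when $q=2$, which is the difficult case of Theorem 1.

The only proof of the full theorem that I know is the one in [1]. It factors out the Frattini subgroup and applies two quoted structure results on crowns. A quoted rank criterion for generating $V^\delta\rtimes K$ then reduces the problem to making two block matrices invertible simultaneously. This is solved using normal forms, determinant reductions, a probability estimate and a common complement lemma. Central crowns need a separate argument.

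### What is new

We replace that chain of arguments by an induction on the derived series. Lifting a tuple through the last term amounts to extending linear maps on spaces of derivations. The kernels of the extensions can be chosen greedily, and the case $q=2$ comes down to the fact that two hyperplanes cover at most three quarters of a binary vector space.

The proof occupies Sections 2 and 3. It quotes only Schur's lemma, the commutativity of finite division rings, and the fact that a $p$-group acting on a non-zero module of characteristic $p$ fixes a non-zero vector.

Section 4 derives the diameter bounds of [1]. These depend on Lucchini's bound $3$, which we reprove from the same lemmas. Section 5 gives an extension to $k$ subsets, which I have not found in the literature.

Several ingredients have precedents. Detecting proper supplements by derivations goes back to Gaschütz, and underlies the rank criteria in [1]. Lemma 1 adapts the familiar greedy construction of a common complement to two subspaces (compare [2, Lemma 3]). Lemma 3 uses the standard coprime averaging argument. Induction on the derived series is used for a different generation problem in [3, Proposition 12].

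## 2. Three lemmas

### Extending a linear map

**Lemma 1.** *Let $D,T$ be finite-dimensional vector spaces over $\mathbb F_q$. Let $B,W_1,W_2\le D$ with $\dim W_i\le\dim T$, and let $f:B\to T$ be a linear map that is injective on $B\cap W_1$ and on $B\cap W_2$. Suppose that $q>2$, or $f$ is not surjective, or $W_1=W_2$. Then $f$ extends to a linear map $D\to T$ that is injective on $W_1$ and on $W_2$.*

The alternative $W_1=W_2$ is needed only in Section 4.

*Proof.* Choose a subspace $K\le D$ maximal subject to
$$K\cap B=\ker f,\qquad K\cap W_1=K\cap W_2=0.$$
This is possible because $\ker f$ satisfies these conditions. Use bars for images in $\bar D=D/K$. A vector outside $(K+B)\cup(K+W_1)\cup(K+W_2)$ could be adjoined to $K$, so
$$\bar D=\bar B\cup\bar W_1\cup\bar W_2 .$$

Suppose that $\dim\bar D>\dim T$. Since $\bar B\cong f(B)$, each of these three subspaces occupies at most a proportion $1/q$ of $\bar D$.

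- If $q>2$, each of the three occupies at most $1/3$.
- If $W_1=W_2$, there are just two subspaces, each occupying at most $1/2$.
- If $q=2$ and $f$ is not surjective, then $\bar B$ occupies at most $1/4$. The set $\bar W_1\cup\bar W_2$ lies in a union of two hyperplanes, so it occupies at most $3/4$.

In each case the proportions sum to at most $1$, and $0$ is counted more than once. So the subspaces do not cover $\bar D$, a contradiction.

Hence $\dim\bar D\le\dim T$, and the injection $\bar B\to T$ induced by $f$ extends to a linear injection $\bar D\to T$. The composite $D\to\bar D\to T$ extends $f$ and has kernel $K$. ∎

### Lifting elements

A *derivation* from $G$ to a $G$-module $V$ is a map $\delta:G\to V$ with $\delta(gh)=\delta(g)+g\delta(h)$. Its zeros form a subgroup, so a derivation that vanishes on a generating set is zero.

Let $A$ be an abelian normal subgroup of $G$, viewed as a $G$-module by conjugation. Let $V$ be a simple $G$-module on which $A$ acts trivially. Put
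$$D_V=\{\text{derivations }G\to V\},\qquad B_V=\{\delta\in D_V:\delta(A)=0\}.$$
These are vector spaces over the finite field $F_V=\mathrm{End}_G(V)$, as is $V$. For $\delta\in D_V$, $a\in A$ and $g\in G$ we have
$$\delta(ag)=\delta(a)+\delta(g),\qquad \delta(gag^{-1})=g\delta(a).\tag{1}$$
In particular, $\delta|_A$ is a homomorphism of $G$-modules.

Let $\mathcal V$ be a set of representatives for the isomorphism classes of such modules $V$ with $B_V\ne D_V$.

*Every $V\in\mathcal V$ is isomorphic to a complemented chief factor of $G$.* Indeed, take $\delta\in D_V\setminus B_V$, and let $M$ be its subgroup of zeros. Then $\delta(A)=V$, so $A/(A\cap M)\cong V$. By (1), every coset $Ag$ meets $M$, so $M$ complements this factor. In particular, $\mathcal V$ is finite.

**Lemma 2.**

(a) *Let $Z\subseteq G$ satisfy $\langle Z\rangle A=G$. If, for every $V\in\mathcal V$, no non-zero element of $D_V$ vanishes on $Z$, then $\langle Z\rangle=G$.*

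(b) *Let $g\in G$. For each $V\in\mathcal V$, let $f_V:D_V\to V$ be an $F_V$-linear map with $f_V(\delta)=\delta(g)$ for all $\delta\in B_V$. Then there is $g'\in Ag$ such that $f_V(\delta)=\delta(g')$ for all $V\in\mathcal V$ and all $\delta\in D_V$.*

*Proof.* (a) Suppose that $Z$ lies in a maximal subgroup $M$. Then $G=AM$, the subgroup $A\cap M$ is normal in $G$, and $V=A/(A\cap M)$ is a simple module by maximality of $M$. The map
$$am\mapsto a(A\cap M)\qquad(a\in A,\ m\in M)$$
is a well-defined derivation $G\to V$. It vanishes on $Z$ but not on $A$, contrary to the hypothesis.

(b) For each $V\in\mathcal V$, let $\delta_{V,1},\dots,\delta_{V,r_V}$ be a basis of a complement to $B_V$ in $D_V$. We claim that the module homomorphism
$$\rho:A\to\bigoplus_{V\in\mathcal V}V^{r_V},\qquad a\mapsto(\delta_{V,j}(a))_{V,j}$$
is surjective. If not, some non-zero homomorphism from the direct sum to some $V\in\mathcal V$ kills $\rho(A)$. By Schur's lemma, it vanishes on the summands not isomorphic to $V$. On $V^{r_V}$ it has the form $(v_j)\mapsto\sum_j\lambda_jv_j$, with $\lambda_j\in F_V$ not all zero. Then $\sum_j\lambda_j\delta_{V,j}\in B_V$, a contradiction.

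So we can choose $a\in A$ with $\delta_{V,j}(a)=f_V(\delta_{V,j})-\delta_{V,j}(g)$ for all $V$ and $j$. By (1), the linear maps $f_V$ and $\delta\mapsto\delta(ag)$ agree on $B_V$ and on each $\delta_{V,j}$. Take $g'=ag$. ∎

### The last term of the derived series

**Lemma 3.** *Let $G\neq1$ be soluble, let $A$ be the last non-trivial term of its derived series, and let $V\in\mathcal V$. Then either $B_V=0$, or $V$ is a non-trivial module and $|B_V|\le|V|$.*

*Proof.* If $A=G$, then $B_V=0$. Otherwise $A=L'$, where $L$ is the preceding term of the derived series. The group $L$ acts non-trivially on $V$. For if it acted trivially, every derivation would restrict to a homomorphism $L\to V$, and so would vanish on $A$.

Let $p$ be the characteristic of $V$. Write the abelian group $L/A$ as $P\times Q$, where $P$ is a $p$-group and $p\nmid|Q|$. Both factors are normal in $G/A$, so their fixed spaces on $V$ are submodules. Since $P$ fixes a non-zero vector, it acts trivially. Hence $Q$ acts non-trivially, and so fixes only $0$.

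By (1), we may regard $\delta\in B_V$ as a derivation of $G/A$. Put $v=\sum_{x\in Q}\delta(x)$. For $g\in G/A$, summing $\delta$ over $gQ=Qg$ gives
$$|Q|\,\delta(g)+gv=v+\sum_{x\in Q}x\delta(g)=v,$$
because the last sum is fixed by $Q$. Thus $v$ determines $\delta$, and $|B_V|\le|V|$. ∎

## 3. Proof of Theorem 1

We may assume that $t\ge1$ and $G\ne1$. Let $A$ be the last non-trivial term of the derived series. By induction on $|G|$, there are $y_1,\dots,y_t\in G$ with
$$\langle X_i,y_1,\dots,y_t\rangle A=G\qquad(i=1,2).\tag{2}$$

Fix $V\in\mathcal V$, and define
$$W_i=\{\delta\in D_V:\delta\text{ vanishes on }X_i\},$$
$$f:B_V\to V^t,\qquad f(\delta)=(\delta(y_1),\dots,\delta(y_t)).$$
The hypotheses of Lemma 1 hold over $F_V$:

- Evaluation at a $t$-completion of $X_i$ embeds $W_i$ in $V^t$, so $\dim W_i\le\dim V^t$.
- By (2), $f$ is injective on $B_V\cap W_i$.
- If $f$ is surjective, then Lemma 3 shows that $t=1$ and that $V$ is non-trivial. In that case $|F_V|>2$ by (E).

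So $f$ extends to a linear map $f_V:D_V\to V^t$ that is injective on $W_1$ and on $W_2$.

Do this for every $V\in\mathcal V$, and apply Lemma 2(b) to each of the $t$ coordinates. We obtain $y_j'\in Ay_j$ such that
$$f_V(\delta)=(\delta(y_1'),\dots,\delta(y_t'))\qquad(V\in\mathcal V,\ \delta\in D_V).$$
Hence no non-zero $\delta\in D_V$ vanishes on $X_i\cup\{y_1',\dots,y_t'\}$. By (2) and Lemma 2(a), this set generates $G$ for $i=1,2$. ∎

## 4. The diameter bounds

The diameter bounds in [1] use Theorem 1 together with the following result.

**Theorem 2** (Lucchini [4, Theorem 1]). *Let $G$ be soluble, and suppose that each of $x,x'\in G$ belongs to a generating pair. Then there are $y,z\in G$ with $\langle x,y\rangle=\langle y,z\rangle=\langle z,x'\rangle=G$.*

*Proof.* Assume $G\ne1$, and take $A$ as in Section 3. By induction, choose $y,z$ so that the three pairs generate $G$ modulo $A$.

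Fix $V\in\mathcal V$, and write $D=D_V$, $B=B_V$ and $n=\dim_{F_V}V$. Let $e_g:D\to V$ denote evaluation at $g$, and put $W=\ker e_x$ and $W'=\ker e_{x'}$. Both subspaces have codimension at most $n$. As in Section 3, both also have dimension at most $n$. By Lemma 2, it suffices to find, for each $V$, linear maps $f,h:D\to V$ extending $e_y|_B$ and $e_z|_B$ respectively, such that
$$W\cap\ker f=\ker f\cap\ker h=\ker h\cap W'=0.\tag{3}$$
For any such extensions, these three intersections meet $B$ trivially, by the choice of $y$ and $z$.

This linear problem is symmetric under reversing $(x,y,z,x')$. So we may assume that either $e_y(B)\ne V$ or $e_y(B)=e_z(B)=V$. By Lemma 1 with $W_1=W_2=W'$, choose $h$ injective on $W'$. Then $U=\ker h$ satisfies $\dim U\le\operatorname{codim}W'\le n$. If $e_y(B)\ne V$, Lemma 1 applied to $W$ and $U$ supplies $f$.

Suppose instead that $e_y(B)=e_z(B)=V$. By Lemma 3, both $e_y|_B$ and $e_z|_B$ are bijective, so $D=B\oplus U$. Also $V$ is non-trivial, so $|V|\ge3$. Choose a linear injection $\alpha:U\to V$ uniformly at random, and set
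$$f_\alpha(b+u)=e_y(b)+\alpha(u)\qquad(b\in B,\ u\in U).$$
This map is injective on $U$. It kills a non-zero vector $b+u$ with probability $1/(|V|-1)$ if $b$ and $u$ are both non-zero, and with probability $0$ otherwise. Since $|W|\le|V|$, the expected number of non-zero vectors of $W$ that it kills is at most $1$.

Suppose that every $f_\alpha$ kills at least one. Then every $f_\alpha$ kills exactly one, $|W|=|V|$, and $W\cap B=W\cap U=0$. The projections of $W$ to $B$ and to $U$ are therefore bijective. Setting $\alpha(u)=-e_y(b)$ for $b+u\in W$ now defines an injection $\alpha$ for which $f_\alpha$ kills all $|V|-1\ge2$ non-zero vectors of $W$. This is a contradiction, so some $f=f_\alpha$ satisfies (3). ∎

**Corollary** ([1, Corollary 3.11]). *Let $G$ be a soluble group that can be generated by $a+b$ elements, where $0\le a\le b$. The diameter of $\Gamma^*_{a,b}(G)$ is at most the following.*

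| | $a\ne1$, or (E) holds | otherwise |
|---|:---:|:---:|
| $a=b$ | 2 | 3 |
| $a<b$ | 3 | 4 |

*Proof.* The first row follows from Theorems 1 and 2. If $0=a<b$, the graph is a star.

Let $1\le a<b$. Since $b\ge2$, Theorem 1 shows that any two $a$-tuples in the graph are at distance at most $2$. Every $b$-tuple in the graph is adjacent to an $a$-tuple. So an $a$-tuple and a $b$-tuple are at distance at most $3$, and two $b$-tuples are at distance at most $4$. If $a\ne1$ or (E) holds, Theorem 1 with $t=a$ improves the last bound to $2$. ∎

## 5. More than two subsets

The number of subsets matters only in the count in Lemma 1. This gives the following extension, whose case $k=2$ is Theorem 1.

**Theorem 3.** *Let $G$ be soluble, and let $t\ge1$ and $k\ge2$. Suppose that $|\mathrm{End}_G(V)|\ge k$ for every complemented chief factor $V$, with strict inequality when $t=1$ and $V$ is non-central. If each of $X_1,\dots,X_k\subseteq G$ has a $t$-completion, then they have a common $t$-completion.*

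*Proof.* We check that Lemma 1 holds for $k$ subspaces $W_1,\dots,W_k$, provided that $q>k$, or that $q=k$ and $f$ is not surjective. Choose $K$ maximal as before, so that $\bar B,\bar W_1,\dots,\bar W_k$ cover $\bar D$, and suppose that $\dim\bar D>\dim T$.

If $q>k$, these are at most $q$ subspaces, each occupying at most $1/q$ of $\bar D$. If $q=k$ and $f$ is not surjective, then $\bar B$ occupies at most $1/q^2$. The $\bar W_i$ then lie in a union of $q$ hyperplanes, which occupies at most
$$\frac1q+(q-1)\Bigl(\frac1q-\frac1{q^2}\Bigr)=1-\frac{q-1}{q^2}\le1-\frac1{q^2}.$$
In both cases $0$ is counted more than once, and we have a contradiction.

Now repeat Section 3 with $i=1,\dots,k$. By Lemma 3, $f$ can be surjective only if $t=1$ and $V$ is non-trivial, and then $|F_V|>k$ by hypothesis. ∎

For example, in a soluble group of odd order, any three subsets that have $t$-completions with $t\ge2$ have a common one.

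The bound $|\mathrm{End}_G(V)|\ge k$ is sharp. In $G=\mathbb F_p^{\,t+1}$, take the $p+1$ lines of a two-dimensional subspace. Each has a $t$-completion. A common one would span a hyperplane containing none of these lines, which is impossible.

## References

Statement numbers for [1], [3] and [4] refer to the arXiv versions.

[1] C. Acciarri and A. Lucchini, *Graphs encoding the generating properties of a finite group*, Math. Nachr. **293** (2020), 1644–1674. arXiv:1707.08348.

[2] E. Crestani and A. Lucchini, *The generating graph of finite soluble groups*, Israel J. Math. **198** (2013), 63–74.

[3] E. Detomi and A. Lucchini, *Invariable generation of prosoluble groups*, arXiv:1410.5271.

[4] A. Lucchini, *The diameter of the generating graph of a finite soluble group*, J. Algebra **492** (2017), 28–43. arXiv:1701.03346.
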